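\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\Span{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Def}[Prop]{Definition}
\newenvironment{Pf}{\par\noindent\emph{Proof:} }{\hfill$\square$\par\medskip}

\title{Stanley's formula for all restricted characters\\ of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stanley's formula, proved by V. F\'eray in \cite{Fe}, writes a normalised irreducible character of the symmetric group as a sum over factorisations of a permutation. We extend it to all restricted characters, that is, to the traces of permutations compressed to an isotypic component of a Young subgroup. The general formula contains one Stanley sum for each solution of a Schubert problem. It is polynomial in multirectangular coordinates, with integer coefficients, exactly when the Littlewood--Richardson multiplicity is one. For the extremal constituent of an arbitrary skew shape, it becomes an explicit positive rule.
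\end{abstract}

\section{The main theorems}
We write $[n]=\{1,\ldots,n\}$ and multiply the elements of $S(n)$ from right to left. The set of cycles of $\sigma$ is $C(\sigma)$ and its sign is $\varepsilon(\sigma)$. A function on $C(\sigma)$ is identified with a $\sigma$-invariant function on points. For $\lambda\vdash n$, let $V_\lambda$ be the irreducible module and $\chi_\lambda$ its character. Let $\bp\times\bq$ be the partition with $p_i$ rows of length $q_i$, where $q_1\geq\ldots\geq q_m$. The formula conjectured in \cite{St} and proved in \cite{Fe} states that, for $\lambda=\bp\times\bq$ and $\mu\in S(k)$,
\begin{equation}\label{SF}
\frac{n!}{(n-k)!}\,\frac{\chi_\lambda(\mu)}{\dim V_\lambda}
=(-1)^k\!\!\sum_{\substack{\sigma\in S(k)\\ \varphi:C(\sigma)\to[m]}}\ \prod_{c\in C(\sigma)}p_{\varphi(c)}\prod_{c\in C(\sigma\mu)}\bigl(-q_{\max_c\varphi}\bigr).
\end{equation}

We extend it to functions which are not central.
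\begin{itemize}
\item A \emph{system} is a list of partitions $L=(\lambda;\nu^1,\ldots,\nu^r)$ with $|\lambda|=\sum_t|\nu^t|=n$. Cut $[n]$ into blocks $B_t$ of sizes $|\nu^t|$ and put $H=\prod_t S(B_t)$. Let $e_\nu\in\C[H]$ be the central idempotent of the $H$-module $V_\nu=\bigotimes_t V_{\nu^t}$. The multiplicity $\mult(L)$ of $V_\nu$ in $V_\lambda$ is the coefficient of the Schur function $s_\lambda$ in $\prod_t s_{\nu^t}$. The \emph{restricted character} of $L$ is
$$\chi_L(\pi)=\chi_\lambda(\pi e_\nu),\qquad \pi\in S(n).$$
It is invariant under conjugation by $H$. Summing it over all $\nu^1,\ldots,\nu^r$ of the given sizes gives back $\chi_\lambda$.

\item Take $\mu\in S(k)$ and $\kappa:[k]\to[r]$. Let $I(\kappa)$ be the set of injections $\iota:[k]\to[n]$ with $\iota(a)\in B_{\kappa(a)}$ for all $a$. Let $\mu_\iota\in S(n)$ send each $\iota(a)$ to $\iota(\mu(a))$ and fix the other points. The \emph{normalised restricted character} is
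$$\widehat\chi_L(\mu,\kappa)=\frac1{\dim V_\nu}\sum_{\iota\in I(\kappa)}\chi_L(\mu_\iota).$$
All the terms of this sum are equal. For $L=(\lambda;\lambda)$ we get the left side of $(\ref{SF})$.

\item Let $P=(P_1,\ldots,P_r)$ be endomorphisms of a finite-dimensional space $U\otimes W$. Write them as matrices by choosing bases of $U$ and $W$. For $\sigma,\tau\in S(k)$, put
\begin{equation}\label{N}
N^\kappa_P(\sigma,\tau)=\sum_{i_1,\ldots,i_k}\ \sum_{j_1,\ldots,j_k}\ \prod_{a=1}^k P_{\kappa(a)}\bigl[(i_{\sigma(a)},j_{\tau(a)}),(i_a,j_a)\bigr].
\end{equation}
This contraction does not depend on the bases.
\end{itemize}

Choose a rectangle $p\times q$ containing all the diagrams of $L$, and let $\nu^0$ be the complement of $\lambda$, so that $\nu^0_i=q-\lambda_{p+1-i}$. In the Grassmannian of $p$-planes of $\C^{p+q}$, take the Schubert cells of $\nu^0,\ldots,\nu^r$ relative to $r+1$ general flags. Their intersection $\mathcal Z$ has $\mult(L)$ points. At $Z\in\mathcal Z$, the cotangent space $Z\otimes Z^\perp$ is the direct sum of the conormal spaces $E_0,\ldots,E_r$ of the cells. Let $P(Z)=(P_1,\ldots,P_r)$ be the corresponding projections onto $E_1,\ldots,E_r$.

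\begin{Th}\label{general}
For every system $L$, every $\mu\in S(k)$ and every $\kappa:[k]\to[r]$,
$$\widehat\chi_L(\mu,\kappa)=\sum_{Z\in\mathcal Z}\ \sum_{\sigma\in S(k)}\varepsilon(\sigma\mu)\,N^\kappa_{P(Z)}(\sigma,\sigma\mu).$$
\end{Th}

For $L=(\lambda;\lambda)$ there is a single $Z$, and $P_1$ is the coordinate projection onto the boxes of $\lambda$. Then $N^\kappa_P(\sigma,\tau)$ counts the ways to give a row to each cycle of $\sigma$ and a column to each cycle of $\tau$ so that every point lands in $\lambda$. This is $(\ref{SF})$.

We next define multirectangular coordinates for systems. Give a colour in $[m]$ to each row, and a colour in $[m']$ to each column, of each diagram of $L$. We call $L$ a \emph{coloured system} if the rows of any one colour form a system of nonzero multiplicity, and so do the columns of any one colour. The choice $m=m'=1$ is allowed whenever $\mult(L)\neq0$. Let $L(\bp,\bq)$ be obtained by repeating $p_i\geq0$ times each row of colour $i$, and $q_j\geq0$ times each column of colour $j$.

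\begin{Th}\label{poly}
Let $L$ be a coloured system.
\begin{itemize}
\item[(a)] If $\mult(L)=1$, then every $L(\bp,\bq)$ is a system of multiplicity one, and
$$\widehat\chi_{L(\bp,\bq)}(\mu,\kappa)=(-1)^k\sum_{\sigma,\varphi,\psi}\omega^\kappa(\sigma,\varphi;\sigma\mu,\psi)\prod_{c\in C(\sigma)}p_{\varphi(c)}\prod_{c\in C(\sigma\mu)}\bigl(-q_{\psi(c)}\bigr).$$
The sum is over $\sigma\in S(k)$, $\varphi:C(\sigma)\to[m]$ and $\psi:C(\sigma\mu)\to[m']$. The weights $\omega^\kappa$ are the contractions $(\ref{omega})$ below. They are integers, independent of $\bp$, of $\bq$ and of the choices made to define them.
\item[(b)] If $\mult(L)\geq2$, the normalised restricted character of $L(\bp,\bq)$ is not polynomial in $\bp$ and $\bq$, already for $k=1$.
\end{itemize}
\end{Th}

Finally, consider any skew shape $\lambda/\nu$. We can write $\nu=\bp\times\bq$ and $\lambda=\bp\times(\bq+\bd)$, where $\bq$ and $\bd$ are sequences of $m$ nonnegative integers, and $\bq$ and $\bq+\bd$ are non-increasing. Sorting the row lengths of $\lambda/\nu$ gives a partition $\rho$, which has $p_i$ rows of length $d_i$. We call it the \emph{extremal constituent} of $\lambda/\nu$.

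Let $\kappa:[k]\to\{1,2\}$ and $\varphi:[k]\to[m]$. We give a weight $\ell_\varphi(c)$ to each cycle $c=(a,\tau(a),\tau^2(a),\ldots)$ of a permutation $\tau$.
\begin{itemize}
\item If $\kappa=1$ on the whole of $c$, then $\ell_\varphi(c)=q_{\max_c\varphi}$.
\item Otherwise, cut $c$ into segments just after each point where $\kappa=2$. Let $\varphi^*(a)$ be the largest value of $\varphi$ from the beginning of the segment of $a$ up to and including $a$. Then
$$\ell_\varphi(c)=\Bigl(\min_{a\in c,\ \kappa(a)=2}d_{\varphi^*(a)}-\max_{a\in c,\ \kappa(a)=1}d_{\varphi^*(a)}\Bigr)_+,$$
where $x_+=\max(x,0)$ and an empty maximum is $0$.
\end{itemize}

\begin{Th}\label{skew}
For every skew shape $\lambda/\nu$, with extremal constituent $\rho$,
\begin{equation}\label{skeweq}
\widehat\chi_{(\lambda;\nu,\rho)}(\mu,\kappa)=(-1)^k\!\!\sum_{\substack{\sigma\in S(k)\\ \varphi:C(\sigma)\to[m]}}\ \prod_{c\in C(\sigma)}p_{\varphi(c)}\prod_{c\in C(\sigma\mu)}\bigl(-\ell_\varphi(c)\bigr).
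\end{equation}
\end{Th}

For $\kappa\equiv1$ this is $(\ref{SF})$ term by term. Once the relative order of the $d_i$ is fixed, the sum in $(\ref{skeweq})$ is a polynomial with nonnegative integer coefficients in the $p_i$, the $-q_i$ and the negatives of the successive gaps in the sorted list $0,d_1,\ldots,d_m$. This sign rule does not extend to all of Theorem \ref{poly}, even for $r=2$: see Proposition \ref{negative}. In multiplicity at least two, the individual terms of Theorem \ref{general} may depend on the flags, and we give no counting interpretation of them.

Formula $(\ref{SF})$ has been extended to zonal polynomials \cite{FS2}, to spin characters \cite{MS} and to Jack characters \cite{BD}, and Macdonald analogues are studied in \cite{BA,JL}. These works concern functions of a cycle type; we do not treat such deformations. Restricted characters are spherical functions in the sense of \cite{Tr}, and they are the coefficients of the restricted Schur polynomials of \cite{BMS}. The closest earlier result is due to F. Scarabotti \cite{Sc}. He proved a Stanley formula for E. Strahov's generalised characters \cite{Sr}, which are the case $H=S(n-1)\times S(1)$. This is the case $|\lambda/\nu|=1$ of Theorem \ref{skew}.

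We borrow two ideas. The use of Young symmetrizers, and the cancellation of non-injective maps, come from the proof of $(\ref{SF})$ by F\'eray and P. \'Sniady \cite{FS1}. The construction of dual bases from the solutions of a Schubert problem is due to P. Belkale \cite{Be1} and to H. Derksen, A. Schofield and J. Weyman \cite{DSW}.

Section \ref{objects} sets up these tools, and Section \ref{proofs} deduces the three theorems.

\section{Useful objects}\label{objects}
The classical facts that we use about Specht modules, Schur functors and Schubert classes can be found in \cite{Fu}.

\subsection{Frames}
\begin{Def}
A \emph{row frame} $X$ for $L$ is a finite-dimensional space $U$, with a vector $u^t_i\in U$ for each row $i$ of each $\nu^t$ ($1\leq t\leq r$) and a form $\alpha_i\in U^*$ for each row $i$ of $\lambda$. A \emph{column frame} $Y$ is a space $W$ with vectors $w^t_j$ and forms $\beta_j$, indexed in the same way by the columns.
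\end{Def}

Number the boxes of $\nu^t$ by the elements of $B_t$. If $a\in B_t$ is the number of the box $(i,j)$, put
$$u_a=u^t_i,\qquad w_a=w^t_j,\qquad v_a=u_a\otimes w_a.$$
Let $G(X,Y)$ be the $n\times n$ matrix of the values of the forms $\alpha_i\otimes\beta_j$, $(i,j)\in\lambda$, on the vectors $v_a$. Put
$$\Delta(X,Y)=\Delta_L(X,Y)=\det G(X,Y).$$
This is a polynomial with integer coefficients in the numbers $\alpha_i(u^t_{i'})$ and $\beta_j(w^t_{j'})$. We call these numbers the \emph{parameters} of the frames. They can take arbitrary values. We also set
$$E_0=\bigcap_{(i,j)\in\lambda}\ker(\alpha_i\otimes\beta_j),\qquad E_t=\Span(v_a:a\in B_t).$$

The pair $(X,Y)$ is called \emph{transversal} if $\Delta(X,Y)\neq0$. In that case $U\otimes W=E_0\oplus\cdots\oplus E_r$. Moreover, there are unique linear combinations $v_b^*$ of the forms $\alpha_i\otimes\beta_j$, $(i,j)\in\lambda$, such that $v_b^*(v_a)=\delta_{ab}$. The \emph{projections of the pair} are
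\begin{equation}\label{proj}
P_t=\sum_{b\in B_t}v_b\,v_b^*\qquad(1\leq t\leq r).
\end{equation}

\subsection{The multiplicity space}
\subsubsection{A model of $V_\lambda$}
Let $U_0$ and $W_0$ have bases $(e_i)$ and $(f_j)$ indexed by the rows and the columns of $\lambda$. List the boxes of $\lambda$ as $(i_1,j_1),\ldots,(i_n,j_n)$, in the order used for $G$. Define a bilinear form on $U_0^{\otimes n}\times W_0^{\otimes n}$ by
$$[x_1\otimes\cdots\otimes x_n,\ y_1\otimes\cdots\otimes y_n]=\det\bigl(e^*_{i_b}(x_a)\,f^*_{j_b}(y_a)\bigr)_{a,b\in[n]}.$$
A permutation $\pi$ acts on tensors by moving the factor in position $a$ to position $\pi(a)$. Clearly
\begin{equation}\label{twist}
[\pi x,\pi y]=\varepsilon(\pi)[x,y].
\end{equation}
Hence the left kernel $K$ of the form is a submodule.

\begin{Lem}\label{model}
The quotient $U_0^{\otimes n}/K$ is isomorphic to $V_\lambda$.
\end{Lem}
\begin{Pf}
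Put $x_0=\bigotimes_a e_{i_a}$ and $y_0=\bigotimes_a f_{j_a}$. The form vanishes on a pair of basis tensors unless this pair is some $(\pi x_0,\pi y_0)$, and then its value is $\varepsilon(\pi)$.

Identify $W_0^{\otimes n}$ with its dual by means of its basis. By $(\ref{twist})$, the map $x\mapsto[x,\cdot]$ is a morphism from $U_0^{\otimes n}$ to $W_0^{\otimes n}\otimes\varepsilon$. It kills the basis tensors outside the orbit of $x_0$. It sends $x_0$ to $\sum\varepsilon(\pi)\pi y_0$, the sum being over the stabilizer of $x_0$. This vector is a polytabloid of the conjugate shape $\lambda'$. So the image is $V_{\lambda'}\otimes\varepsilon\simeq V_\lambda$.
\end{Pf}

We take this quotient as our model of $V_\lambda$. Let $\Row,\Col\subset H$ be the products of the row groups and of the column groups of the numbered diagrams $\nu^t$. Put
$$\gamma=\frac{1}{|\Row|\,|\Col|}\sum_{\tau\in\Col}\ \sum_{\sigma\in\Row}\varepsilon(\tau)\,\tau\sigma,\qquad M=\gamma V_\lambda.$$
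The element $\gamma$ is a product of Young symmetrizers, up to a nonzero factor. It is therefore proportional to a primitive idempotent of $\C[H]$ attached to $V_\nu$. It follows that $\dim M=\mult(L)$. It also follows that any $T\in\C[S(n)]$ commuting with $H$ preserves $M$ and satisfies $\chi_\lambda(Te_\nu)=\dim V_\nu\cdot\tr_M(T)$.

We apply this to $T=\sum_{\iota\in I(\kappa)}\mu_\iota^{-1}$. Both $\chi_\lambda$ and $e_\nu$ are invariant under $\pi\mapsto\pi^{-1}$, so $\chi_L(\pi^{-1})=\chi_L(\pi)$. Thus
\begin{equation}\label{trace}
\widehat\chi_L(\mu,\kappa)=\tr_M(T).
\end{equation}

\subsubsection{A formula for matrix coefficients}
Given frames $X$ and $Y$, send $U$ to $U_0$ by $u\mapsto\sum_i\alpha_i(u)e_i$, and $W$ to $W_0$ by $w\mapsto\sum_j\beta_j(w)f_j$. Let $x$ and $y$ be the images of $u_1\otimes\cdots\otimes u_n$ and $w_1\otimes\cdots\otimes w_n$. Define
$$\xi_X=\gamma x+K\in M,\qquad \eta_Y=[\,\cdot\,,y]\in M^*.$$

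\begin{Prop}\label{coef}
We always have $\eta_Y(\xi_X)=\Delta(X,Y)$. If $(X,Y)$ is transversal, with projections $P$, then
\begin{equation}\label{coefeq}
\frac{\eta_Y(T\xi_X)}{\eta_Y(\xi_X)}=\sum_{\sigma\in S(k)}\varepsilon(\sigma\mu)\,N^\kappa_P(\sigma,\sigma\mu).
\end{equation}
In particular, if $\mult(L)=1$, the right side equals $\widehat\chi_L(\mu,\kappa)$ for every transversal pair.
\end{Prop}
\begin{Pf}
The tensor $x$ is fixed by $\Row$, and so is $Tx$. The tensor $y$ is fixed by $\Col$. By $(\ref{twist})$ we get
$$\eta_Y(T\xi_X)=[\gamma Tx,y]=[Tx,y].$$
In the same way $\eta_Y(\xi_X)=[x,y]=\Delta(X,Y)$.

Suppose now that the pair is transversal. Passing from the forms $\alpha_i\otimes\beta_j$ to the forms $v_b^*$ gives, for $\pi\in S(n)$,
$$\frac{[\pi^{-1}x,y]}{[x,y]}=\det\bigl(v_b^*(u_{\pi(a)}\otimes w_a)\bigr)_{a,b\in[n]}.$$
If $\pi(a)=a$, row $a$ of this matrix is row $a$ of the identity. So for $\pi=\mu_\iota$ the determinant reduces to
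$$\det\bigl(v^*_{\iota(b)}(u_{\iota\mu(a)}\otimes w_{\iota(a)})\bigr)_{a,b\in[k]}.$$
This expression makes sense for a non-injective $\iota$, and it then vanishes because two columns are equal. We may therefore sum it over \emph{all} maps $\iota$ with $\iota(a)\in B_{\kappa(a)}$. Expand the determinant over the permutations $\tau=\sigma\mu$, with $b=\tau(a)$. The left side of $(\ref{coefeq})$ becomes the sum over $\sigma$ of $\varepsilon(\tau)$ times
\begin{equation}\label{Nframe}
\sum_{\iota}\ \prod_{b=1}^k v^*_{\iota(b)}\bigl(u_{\iota\sigma^{-1}(b)}\otimes w_{\iota\tau^{-1}(b)}\bigr).
\end{equation}
On the other hand, substitute $(\ref{proj})$ in $(\ref{N})$, and write coordinates in brackets:
$$N^\kappa_P(\sigma,\tau)=\sum_\iota\ \sum_{i_1,\ldots,i_k}\ \sum_{j_1,\ldots,j_k}\ \prod_{a=1}^k u_{\iota(a)}[i_{\sigma(a)}]\;w_{\iota(a)}[j_{\tau(a)}]\;v^*_{\iota(a)}[i_a,j_a].$$
Summing over each pair $(i_b,j_b)$ gives $(\ref{Nframe})$. This proves $(\ref{coefeq})$. The last assertion follows from $(\ref{trace})$, since $M$ is then a line.
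\end{Pf}

\emph{Remark:} suppose that $\mult(L)=1$ and that $\lambda$ is a disjoint union of sets $D_t$, where $D_t$ is obtained from $\nu^t$ by permuting rows and columns. An example is a rectangle cut into a diagram and its complement. Coordinate vectors then give a transversal pair. The number $N^\kappa_P(\sigma,\tau)$ counts the ways to give rows to the cycles of $\sigma$ and columns to the cycles of $\tau$ so that each point $a$ lands in $D_{\kappa(a)}$.

\subsection{Schubert problems}
Let $F$ be a complete flag in a space $V$ of dimension $p+q$, and let $\theta\subset p\times q$ be a partition. The Schubert cell $\Omega_\theta(F)$ consists of the $p$-planes $Z$ for which $\dim(Z\cap F_l)$ jumps exactly at $l=q+i-\theta_i$, $1\leq i\leq p$. For such a $Z$, choose bases $(u_i)$ of $Z$ and $(w_j)$ of $Z^\perp\subset V^*$ with
\begin{equation}\label{adapted}
u_i\in F_{q+i-\theta_i},\qquad \Span(w_1,\ldots,w_{\theta_i})=(Z+F_{q+i-\theta_i})^\perp.
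\end{equation}
The tangent space to the cell consists of the maps $Z\to V/Z$ sending each $u_i$ into the image of $F_{q+i-\theta_i}$. So the conormal space is spanned by the $u_i\otimes w_j$ with $(i,j)\in\theta$.

We use the following theorem. Over $\C$ it is classical Schubert calculus together with Kleiman's theorem \cite{Kl}. Transversality in positive characteristic is proved in \cite{Be2} and in \cite{Va}.

\begin{Th}[S. Kleiman, P. Belkale, R. Vakil]\label{transv}
Over any algebraically closed field, and for general flags $F^0,\ldots,F^r$, the cells $\Omega_{\nu^t}(F^t)$, $0\leq t\leq r$, meet transversally in a set $\mathcal Z$ of $\mult(L)$ points.
\end{Th}

For $Z\in\mathcal Z$ and $0\leq t\leq r$, choose bases $(u^t_i)$ and $(w^t_j)$ as in $(\ref{adapted})$ for the flag $F^t$ and the partition $\nu^t$. Let $(\alpha_i)$ be dual to $(u^0_p,\ldots,u^0_1)$, and let $(\beta_j)$ be dual to $(w^0_q,\ldots,w^0_1)$. These forms, and the vectors with $t\geq1$, give a row frame $X_Z$ on $Z$ and a column frame $Y_Z$ on $Z^\perp$. The next lemma is the argument of \cite{Be1,DSW} in our notation.

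\begin{Lem}\label{dual}
For $Z,Z'\in\mathcal Z$, the pair $(X_Z,Y_{Z'})$ is transversal if and only if $Z=Z'$. The projections of $(X_Z,Y_Z)$ are $P(Z)$.
\end{Lem}
\begin{Pf}
Let $u^t_i$ be the vectors attached to $Z$, and $w^t_j$ those attached to $Z'$. For every $t$, including $t=0$, the space $E_t$ of the pair is spanned by the $u_i^t\otimes w_j^t$ with $(i,j)\in\nu^t$.

If $Z=Z'$, these spaces are the conormal spaces. By Theorem \ref{transv} their sum is direct. The $v_a$ are then independent modulo $E_0$, so $G$ is invertible.

If $Z\neq Z'$, the form $u\otimes w\mapsto w(u)$ on $Z\otimes Z'^\perp$ is nonzero. For $(i,j)\in\nu^t$, the vector $u^t_i$ lies in $F^t_{q+i-\nu^t_i}$, on which $w^t_j$ vanishes. So this form kills every $E_t$. The $E_t$ do not span $Z\otimes Z'^\perp$, and the pair is not transversal.
\end{Pf}

The \emph{rank} of $\Delta$ is the largest size of an invertible matrix $(\Delta(X_i,Y_j))_{i,j}$. It is also the dimension of the span of the polynomials $\Delta(X,\cdot)$. A polynomial with integer coefficients is \emph{primitive} if it is nonzero modulo every prime.

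\begin{Lem}\label{rank}
The rank of $\Delta_L$ is $\mult(L)$. If $\mult(L)\neq0$, then $\Delta_L$ is primitive.
\end{Lem}
\begin{Pf}
The rank is at most $\dim M$ by Proposition \ref{coef}, and at least $|\mathcal Z|$ by Lemma \ref{dual}. Lemma \ref{dual} holds over every algebraically closed field, which gives the second assertion.
\end{Pf}

\subsection{Direct sums}
Suppose that the rows of $L$ are shared between two systems $L'$ and $L''$. Row frames $X'$ and $X''$ for them give a row frame $X'\oplus X''$ for $L$ on $U'\oplus U''$, the forms being extended by zero. A column frame $Y$ for $L$ serves for $L'$ and $L''$ as well, by ignoring the last columns. The matrix $G$ is then block diagonal, so
\begin{equation}\label{sum}
\Delta_L(X'\oplus X'',Y)=\pm\,\Delta_{L'}(X',Y)\,\Delta_{L''}(X'',Y).
\end{equation}
When this is nonzero, the projections are the direct sums of those of $(X',Y)$ and $(X'',Y)$. Multiplication by a nonzero polynomial is injective, so Lemma \ref{rank} gives
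\begin{equation}\label{mono}
\mult(L)\geq\mult(L')\quad\text{if }\mult(L'')\neq0.
\end{equation}
All this remains true with rows and columns exchanged.

Let $L[D]$ be the system obtained by replacing each box with a $D\times D$ square. Fulton's conjecture, proved by A. Knutson, T. Tao and C. Woodward \cite{KTW}, says that a Littlewood--Richardson coefficient equal to $1$ stays equal to $1$ when its three partitions are multiplied by $D$. Placing the diagrams $\nu^t$ corner to corner turns $\prod_t s_{\nu^t}$ into a skew Schur function, so $\mult(L)$ is such a coefficient. Applying the theorem twice, with a conjugation in between, we obtain
\begin{equation}\label{fulton}
\mult(L)=1\ \Longrightarrow\ \mult(L[D])=1\quad\text{for all }D\geq1.
\end{equation}

\section{Proof of the theorems}\label{proofs}
\subsection{The general formula}
By Proposition \ref{coef} and Lemma \ref{dual}, the matrix $\bigl(\eta_{Y_{Z'}}(\xi_{X_Z})\bigr)_{Z,Z'\in\mathcal Z}$ is diagonal and invertible. Since $|\mathcal Z|=\dim M$, the vectors $\xi_{X_Z}$ form a basis of $M$. The dual basis consists of the forms $\eta_{Y_Z}/\eta_{Y_Z}(\xi_{X_Z})$. So $(\ref{trace})$ gives
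$$\widehat\chi_L(\mu,\kappa)=\sum_{Z\in\mathcal Z}\frac{\eta_{Y_Z}(T\xi_{X_Z})}{\eta_{Y_Z}(\xi_{X_Z})}.$$
Applying $(\ref{coefeq})$ to each term proves Theorem \ref{general}.

\subsection{Multirectangular coordinates}
We first prove part (a) of Theorem \ref{poly}, so we assume that $\mult(L)=1$.

\subsubsection{Construction of the weights}
Let $L_i$ be the system of the rows of colour $i$. Call a row frame \emph{split} if it is a sum $X=\bigoplus_i X_i$, where $X_i$ is a row frame for $L_i$ on a space $U_i$. Define split column frames $Y=\bigoplus_j Y_j$, on spaces $W_j$, in the same way.

By Lemma \ref{rank}, the polynomial $\Delta$ has rank one. Hence $\Delta(X,Y)=f(X)g(Y)$, where $f$ and $g$ have integer coefficients. For split $X$ and arbitrary $Y$, equation $(\ref{sum})$ gives
$$f(X)g(Y)=\pm\prod_i\Delta_{L_i}(X_i,Y).$$
The right side is a product of primitive polynomials. So the restriction of $f$ to split frames is primitive, and the same holds for $g$. Therefore \emph{the restriction of $\Delta$ to pairs of split frames is primitive}. In particular there is a transversal pair of split frames $(X,Y)$.

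For such a pair, $G(X,Y)$ is block diagonal. The block $(i,j)$ corresponds to the boxes with row colour $i$ and column colour $j$. As $G$ is invertible, every block is square and invertible. So these boxes form a system for which $(X_i,Y_j)$ is transversal. Let $P^{ij}_t$ be its projections, acting on $U_i\otimes W_j$. For $\varphi:C(\sigma)\to[m]$ and $\psi:C(\tau)\to[m']$, define
\begin{equation}\label{omega}
\omega^\kappa(\sigma,\varphi;\tau,\psi)=\sum_{i_1,\ldots,i_k}\ \sum_{j_1,\ldots,j_k}\ \prod_{a=1}^k P^{\varphi(a)\psi(a)}_{\kappa(a)}\bigl[(i_{\sigma(a)},j_{\tau(a)}),(i_a,j_a)\bigr].
\end{equation}
Here $i_a$ runs over a basis of $U_{\varphi(a)}$, and $j_a$ over a basis of $W_{\psi(a)}$.

\subsubsection{The polynomial formula}
Consider the frames $\bigoplus_i X_i^{\oplus p_i}$ and $\bigoplus_j Y_j^{\oplus q_j}$ for $L(\bp,\bq)$. Their matrix $G$ consists of $p_iq_j$ copies of the block $(i,j)$, for each $(i,j)$. So $L(\bp,\bq)$ is a system, the pair is transversal, and $\mult(L(\bp,\bq))\geq1$ for all $\bp$ and $\bq$.

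Take $D$ larger than all the $p_i$ and $q_j$. We pass from $L(\bp,\bq)$ to $L[D]$ by adding rows and then columns. At each step the added part is a system of the same family, so it has nonzero multiplicity. By $(\ref{mono})$ and $(\ref{fulton})$,
$$\mult(L(\bp,\bq))\leq\mult(L[D])=1.$$
Thus Proposition \ref{coef} computes the character from our pair.

The projections $P$ of this pair are direct sums of copies of the $P^{ij}$. In a nonzero term of $(\ref{N})$, all the indices $i_a$ along a cycle of $\sigma$ belong to one copy of one $U_i$. All the indices $j_a$ along a cycle of $\tau$ belong to one copy of one $W_j$. Choosing these copies gives
$$N^\kappa_P(\sigma,\tau)=\sum_{\varphi,\psi}\omega^\kappa(\sigma,\varphi;\tau,\psi)\prod_{c\in C(\sigma)}p_{\varphi(c)}\prod_{c\in C(\tau)}q_{\psi(c)}.$$
Since $\varepsilon(\tau)=(-1)^{k-|C(\tau)|}$, we obtain the formula of part (a).

\subsubsection{The weights are canonical integers}
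Fix one weight $\omega$, and regard it as a function of the split pair $(X,Y)$. It is the part of the sum $(\ref{Nframe})$ in which each box $\iota(a)$ has colours $(\varphi(a),\psi(a))$. By Cramer's rule, $\Phi=\Delta^k\omega$ is a polynomial with integer coefficients in the parameters.

Fix $Y$ and all the summands of $X$ except $X_i$. Take $\dim U_i$ large, and write $L_i=(\bar\lambda;\bar\nu^1,\ldots,\bar\nu^r)$. Both $\Phi$ and $\Delta^k$ are $GL(U_i)$-invariant polynomials in the vectors and forms of $X_i$. For one value of $t$, make in $X_i$ a triangular substitution
$$u^t_l\longmapsto z_l\,u^t_l+(\text{a combination of }u^t_1,\ldots,u^t_{l-1}),\qquad z_l\neq0.$$
Since $\bar\nu^t$ is a Young diagram, this changes none of the spaces $E_0,\ldots,E_r$, and so it does not change $\omega$. It multiplies $\Delta$ by $\prod_l z_l^{\bar\nu^t_l}$. Hence it multiplies both $\Phi$ and $\Delta^k$ by $\prod_l z_l^{k\bar\nu^t_l}$. The same holds for the forms, with $\bar\lambda$ in place of $\bar\nu^t$.

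By the Cauchy decomposition, the polynomials in the vectors $u^t_l$ which obey this rule form the Schur module $\mathbb S_{k\bar\nu^t}(U_i^*)$. So $\Phi$ and $\Delta^k$ both lie in
$$\Bigl(\mathbb S_{k\bar\lambda}(U_i)\otimes\bigotimes_t\mathbb S_{k\bar\nu^t}(U_i^*)\Bigr)^{GL(U_i)}.$$
The dimension of this space is the multiplicity of $(k\bar\lambda;k\bar\nu^1,\ldots,k\bar\nu^r)$. This system is one of the $L(\bp,\bq)$, so the dimension is $1$. Therefore $\omega=\Phi/\Delta^k$ does not depend on $X_i$. By symmetry it does not depend on any $Y_j$, so it is a constant.

Finally, $\omega\Delta^k=\Phi$ has integer coefficients, and $\Delta^k$ is primitive on split pairs. Hence $\omega$ is an integer. This completes part (a).

\subsubsection{Higher multiplicity}
Suppose now that $\mult(L)\geq2$. By Lemma \ref{rank}, there are frames such that the matrix $(\Delta(X(i),Y(j)))_{i,j\in\{0,1\}}$ is invertible. Interpolate their parameters linearly, to get frames $X(z)$ and $Y(z')$ for $z,z'\in\C$. The polynomial $\delta(z,z')=\Delta(X(z),Y(z'))$ is not a product of a polynomial in $z$ and a polynomial in $z'$. So one of its irreducible factors involves both variables.

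The curve defined by this factor is infinite, and it meets each horizontal or vertical line in finitely many points. Discard its finitely many points for which $\delta(z,\cdot)$ or $\delta(\cdot,z')$ vanishes identically. We can then choose points $(z_1,z'_1),(z_2,z'_2),\ldots$ on it, one after the other, so that $\delta(z_i,z'_j)=0$ exactly when $i=j$. Indeed, each step excludes only finitely many points.

For $J\subset[2D]$ of size $D$, put
$$X_J=\bigoplus_{i\in J}X(z_i),\qquad Y_J=\bigoplus_{j\in[2D]\setminus J}Y(z'_j).$$
These are frames for $L[D]$. By $(\ref{sum})$,
$$\Delta_{L[D]}(X_J,Y_{J'})=\pm\prod_{i\in J}\ \prod_{j\in[2D]\setminus J'}\delta(z_i,z'_j),$$
which is nonzero exactly when $J=J'$. By Lemma \ref{rank}, $\mult(L[D])\geq\binom{2D}{D}$.

Take $k=1$ and $\kappa(1)=t$, with $\nu^t$ not empty. Then
$$\widehat\chi_{L[D]}(\mathrm{id},\kappa)=D^2\,|\nu^t|\,\mult(L[D]),$$
and this grows at least exponentially in $D$. As $L[D]$ is $L(\bp,\bq)$ with all coordinates equal to $D$, part (b) follows.

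\subsection{Skew shapes}
It is enough to prove Theorem \ref{skew} when all the $p_i$ equal $1$. Indeed, the map sending a row to its rectangle is non-decreasing, so it commutes with the maxima which define $\ell_\varphi$. A colouring $\varphi$ by rectangles thus comes from $\prod_c p_{\varphi(c)}$ colourings by rows, all with the same weights. So let $\nu_i=q_i$ and $\lambda_i=q_i+d_i$ for $i\in[m]$, and put $L=(\lambda;\nu,\rho)$.

The Littlewood--Richardson rule bounds $\mult(L)$ by the number of semistandard tableaux of shape $\rho$ and content $\lambda-\nu=\bd$. This number is $1$, because $\bd$ is a rearrangement of $\rho$. So any transversal pair shows that $\mult(L)=1$, and computes the character by Proposition \ref{coef}. We now construct one.

\subsubsection{A transversal pair}
For the row frame, take $U=\C^m$, $u^1_i=e_i$ and $\alpha_i=e_i^*$. The row of $\rho$ which comes from $d_i$ also receives the vector $e_i$.

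For $1\leq l\leq\rho_1$, put $J_l=\{i:d_i\geq l\}$, and let $\mathbf 1_{J_l}$ be its indicator sequence. Define
$$h^l_i=\bigl|\{i':\ i\leq i'<m,\ i'\notin J_l,\ i'+1\in J_l\}\bigr|.$$
Both $h^l$ and $h^l+\mathbf 1_{J_l}$ are non-increasing. Put also $J_0=\emptyset$ and $h^0=\bq-\sum_{l\geq1}h^l$. Then $h^0$ is a partition too, since $h^0_m=q_m$ and
$$h^0_i-h^0_{i+1}=q_i-q_{i+1}-(d_{i+1}-d_i)_+\geq0.$$
We have $\nu=\sum_l h^l$, $\lambda=\sum_l(h^l+\mathbf 1_{J_l})$ and $\rho=\sum_l(1^{|J_l|})$. So the columns of $L$ are shared between the systems
$$L^l=\bigl(h^l+\mathbf 1_{J_l};\ h^l,\ (1^{|J_l|})\bigr),\qquad 0\leq l\leq\rho_1.$$
The rows of $(1^{|J_l|})$ carry the vectors $e_i$, $i\in J_l$. Our column frame will be the direct sum of one frame for each $L^l$.

Fix $l$, and drop it from the notation. Take $Q>h_1$, and a space $W$ with basis $s_1,\ldots,s_Q$. Put $s_0=0$. Set $w^1_j=s_j$ and $w^2_1=s_Q$, and let $(\beta_j)$ be dual to the basis $(s_j-s_{j-1})$. Inside $e_i\otimes W$, the spaces $E_1$, $E_2$ and $E_0$ are respectively
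$$\Span(s_1,\ldots,s_{h_i}),\qquad \C\,\mathbf 1_J(i)s_Q,\qquad \Span\bigl(s_j-s_{j-1}:\ j>h_i+\mathbf 1_J(i)\bigr).$$
The nonzero vectors displayed here form a basis of $W$, so the pair is transversal. Let $P_{1,i}$ and $P_{2,i}$ be its projections on $e_i\otimes W$. For $0\leq j\leq Q$ we have
\begin{equation}\label{table}
\begin{array}{lll}
P_{1,i}\,s_j=s_{\min(j,h_i)},\quad & P_{2,i}\,s_j=0 & \text{if } i\notin J;\\
P_{1,i}\,s_j=s_j, & P_{2,i}\,s_j=0 & \text{if } i\in J\text{ and } j\leq h_i;\\
P_{1,i}\,s_j=0, & P_{2,i}\,s_j=s_Q\quad & \text{if } i\in J\text{ and } j>h_i.
\end{array}
\end{equation}

\subsubsection{The trace along a cycle}
The projections for $L$ are block diagonal with respect to $i$ and $l$. So $(\ref{N})$ reads
$$N^\kappa_P(\sigma,\tau)=\sum_{\varphi:C(\sigma)\to[m]}\ \prod_{c\in C(\tau)}\ \sum_{l=0}^{\rho_1}\tr(\Pi^l_c).$$
Here $\Pi^l_c$ is obtained by applying the operators $P_{\kappa(a),\varphi(a)}$ of level $l$ successively, as $a$ goes once round $c$ in the direction of $\tau$. It remains to prove that $\sum_l\tr(\Pi_c^l)=\ell_\varphi(c)$. There are two cases.
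\begin{itemize}
\item Suppose that $\kappa=1$ on $c$. By $(\ref{table})$, each $P_{1,i}$ is triangular in the basis $(s_j)$. Its diagonal entries are $1$ for $j\leq h_i$ and $0$ otherwise. So $\tr(\Pi^l_c)=h^l_{\max_c\varphi}$, and the sum over $l$ is $q_{\max_c\varphi}$.

\item Suppose that $\kappa$ takes the value $2$ on $c$. Each $P_{2,i}$ has its image in $\C s_Q$. So $\tr(\Pi^l_c)$ is the product, over the segments of $c$, of the factor by which the segment multiplies $s_Q$.

Add an index $0\notin J$, with $h_0=Q$. Both $h$ and $h+\mathbf 1_J$ are still non-increasing. Hence, for $i\in J$ and $i'\notin J$, we have $h_{i'}>h_i$ if and only if $i'<i$. Now take any $i\in[m]$ and $i'\notin J$, and put $i''=\max(i,i')$. Then $(\ref{table})$ gives
$$P_{1,i}\,s_{h_{i'}}=\begin{cases}s_{h_{i''}}&\text{if }i''\notin J,\\0&\text{if }i''\in J,\end{cases}\qquad
P_{2,i}\,s_{h_{i'}}=\begin{cases}0&\text{if }i''\notin J,\\s_Q&\text{if }i''\in J.\end{cases}$$
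Start from $s_Q=s_{h_0}$ and apply this along a segment. The index $i''$ at the point $a$ is $\varphi^*(a)$. So the factor is $1$ if $\varphi^*$ lies in $J$ at the last point of the segment and at no earlier point. Otherwise the factor is $0$.

It follows that $\tr(\Pi^0_c)=0$. For $l\geq1$, the trace is $1$ if
$$\max_{a\in c,\ \kappa(a)=1}d_{\varphi^*(a)}<l\leq\min_{a\in c,\ \kappa(a)=2}d_{\varphi^*(a)},$$
and it is $0$ if not. The number of such $l$ is $\ell_\varphi(c)$.
\end{itemize}
This proves Theorem \ref{skew}.

\subsection{A negative coefficient}
In $(\ref{SF})$ and $(\ref{skeweq})$ all the weights are nonnegative. We show that no choice of weights can achieve this throughout Theorem \ref{poly}.

\begin{Prop}\label{negative}
There is a coloured system of multiplicity one, with $r=2$, for which some $(-1)^k\widehat\chi_{L(\bp,\bq)}(\mu,\kappa)$ has coefficients of both signs as a polynomial in $\bp$ and $-\bq$.
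\end{Prop}
\begin{Pf}
Take $\lambda=(3,3,2,2,2)$ and $\nu^1=\nu^2=(2,2,1,1)$. In the rectangle $5\times3$, the complement of $\lambda$ is $(1,1,1)$. The complement of $\nu^2$ is $(3,2,2,1,1)$, which is $\nu^1$ plus a vertical strip of three boxes. By Pieri's rule, $\mult(L)=1$.

Give one colour to all the columns, and five colours to the rows as in the table below. Take $U_i=\C$, with all vectors and forms equal to $1$. Let $W$ have a basis $s_1,s_2,s_3$, with dual basis $(\beta_j)$, and put $s_0=0$. Set
$$(w^1_1,w^1_2)=(s_1,s_2),\qquad (w^2_1,w^2_2)=(s_3-s_2,\ s_2-s_1).$$
This split pair is transversal. Each of its projections sends $s_j-s_{j'}$ to $s_{f(j)}-s_{f(j')}$, for the map $f$ whose values $f(0)f(1)f(2)f(3)$ are listed here:
$$\begin{array}{c|ccccc}
\text{colour}&1&2&3&4&5\\ \hline
\text{row lengths in }\lambda,\nu^1,\nu^2&2,2,0&3,2,1&2,1,1&3,1,2&2,0,2\\
P_1&0120&0122&0100&0111&0000\\
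P_2&3333&2223&3323&1123&3123
\end{array}$$

Let $\mu=(1\,2\,\ldots\,7)$ and $\kappa=(2,2,1,2,1,1,1)$. The monomial $p_2(-q)^7$ comes from $\sigma=\mu^{-1}$ only, and its coefficient is $2^4$.

The monomial $p_1p_2p_3^3p_4p_5(-q)$ comes from $\sigma=\mathrm{id}$ only. Its coefficient is the sum, over the orderings of the colours $1,2,3,3,3,4,5$, of the trace of the corresponding product of seven projections. The last three projections applied are of type $P_1$, and one of them has colour $3$, $4$ or $5$. That one has its image in $\C s_1$, a line which every $P_1$ preserves. So the trace is the factor by which the product multiplies $s_1-s_0$.

We follow the pair $(0,1)$ through the seven maps $f$, and drop it when its two entries become equal. The first colour must be $5$, which gives $(3,1)$. The second must be $4$ or $2$.
\begin{itemize}
\item Colour $4$ leaves $(3,1)$. A third colour $1$ or $3$ gives $(0,1)$, which is dropped at the fourth step. A third colour $2$ gives $(2,1)$. The fourth must then be $3$, giving $(2,3)$, and the remaining colours $1,3,3$ drop it.
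\item Colour $2$ gives $(3,2)$. The third must be $1$, giving $(0,2)$. A fourth colour $3$ gives $(3,2)$, and the remaining colours $3,3,4$ drop it. A fourth colour $4$ gives $(1,2)$, and the remaining colours $3,3,3$ give $(1,0)$.
\end{itemize}
So exactly one ordering contributes, and the coefficient is $-1$.
\end{Pf}

\begin{thebibliography}{KTW}
\bibitem[Be1]{Be1} P. Belkale, Invariant theory of $GL(n)$ and intersection theory of Grassmannians, \emph{Int. Math. Res. Not.} 2004, no. 69, 3709--3721.
\bibitem[Be2]{Be2} P. Belkale, Geometric proofs of Horn and saturation conjectures, \emph{J. Algebraic Geom.} 15 (2006).
\bibitem[BA]{BA} H. Ben Dali and M. D'Adderio, Macdonald characters from a new formula for Macdonald polynomials, arXiv:2404.03904.
\bibitem[BD]{BD} H. Ben Dali and M. Do{\l}\k{e}ga, Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture, arXiv:2305.07966.
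\bibitem[BMS]{BMS} R. Bhattacharyya, R. de Mello Koch and M. Stephanou, Exact multi-restricted Schur polynomial correlators, arXiv:0805.3025.
\bibitem[DSW]{DSW} H. Derksen, A. Schofield and J. Weyman, On the number of subrepresentations of a general quiver representation, arXiv:math/0507393.
\bibitem[Fe]{Fe} V. F\'eray, Proof of Stanley's conjecture about irreducible character values of the symmetric group, arXiv:math/0612090.
\bibitem[FS1]{FS1} V. F\'eray and P. \'Sniady, Asymptotics of characters of symmetric groups related to Stanley character formula, \emph{Ann. of Math.} 173 (2011).
\bibitem[FS2]{FS2} V. F\'eray and P. \'Sniady, Zonal polynomials via Stanley's coordinates and free cumulants, \emph{J. Algebra} 334 (2011).
\bibitem[Fu]{Fu} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem[JL]{JL} N. Jing and N. Liu, Modular Schur functions and Macdonald characters, arXiv:2611.31879.
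\bibitem[Kl]{Kl} S. Kleiman, The transversality of a general translate, \emph{Compositio Math.} 28 (1974).
\bibitem[KTW]{KTW} A. Knutson, T. Tao and C. Woodward, The honeycomb model of $GL_n(\C)$ tensor products II, \emph{J. Amer. Math. Soc.} 17 (2004).
\bibitem[MS]{MS} S. Matsumoto and P. \'Sniady, Stanley character formula for the spin characters of the symmetric groups, arXiv:1810.13255.
\bibitem[Sc]{Sc} F. Scarabotti, The Stanley--F\'eray--\'Sniady formula for the generalized characters of the symmetric group, arXiv:1103.1041.
\bibitem[St]{St} R. P. Stanley, A conjectured combinatorial interpretation of the normalized irreducible character values of the symmetric group, preprint, 2006.
\bibitem[Sr]{Sr} E. Strahov, Generalized characters of the symmetric group, arXiv:math/0605029.
\bibitem[Tr]{Tr} D. Travis, Spherical functions on finite groups, \emph{J. Algebra} 29 (1974).
\bibitem[Va]{Va} R. Vakil, Schubert induction, \emph{Ann. of Math.} 164 (2006).
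\end{thebibliography}

\end{document}
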